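\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{Def}[thm]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\head}[1]{\medskip\noindent\textbf{\textsf{#1:}}}

\title{Fully-Dynamic Bin Packing:\\ The Optimal Ratio with Constant Repacking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\emph{``Little strokes fell great oaks.''}\hfill -- Benjamin Franklin.
\end{quote}

\begin{abstract}
In fully-dynamic bin packing, items come and go, and each update allows a limited amount of repacking. An algorithm that moves boundedly many items per update cannot have asymptotic competitive ratio below $\alpha\approx1.3871$. The best known algorithm reaches $\alpha+\eps$ with $O(\eps^{-2})$ moves. We show that this tradeoff is unnecessary: one can maintain a packing in $\alpha\cdot\OPT+O(1)$ bins with $O(1)$ moves per update in the worst case, where both constants are absolute.

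We also answer two questions of Gupta, Guruganesh, Kumar and Wajc on other movement costs. For arbitrary costs, we prove their conjecture that the optimal ratio under bounded amortized recourse equals that of online bin packing, and we show that amortization is needed. When cost equals size, we reach ratio $1+\eps$ with the optimal worst-case migration factor $O(\eps^{-1})$, improving on $O(\eps^{-4}\log\eps^{-1})$.
\end{abstract}

\section{Introduction}

A storage provider keeps a changing collection of files on identical disks. Each disk in use costs money, and so does each transfer of a file from one disk to another. One expects that the closer the provider comes to the best achievable number of disks, the more transfers it needs. Our main result is that, when all transfers cost the same, a fixed number per update already gives the best ratio that any bounded number can give.

The model is bin packing under insertions and deletions. Item $i$ has a size $s_i\in(0,1]$ and a \emph{movement cost} $c_i\ge0$, paid whenever it is placed or moved. (Items of size zero can share one additional bin.) We write $\vol(I)$ for the total size of a set $I$, and $\OPT(I)$ for the least number of unit bins that hold it. Then $\vol(I)\le\OPT(I)\le2\vol(I)+1$, and Next Fit achieves the upper bound. Without an argument, $\OPT$ refers to the items currently present. All algorithms are deterministic.

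\begin{Def}
A fully-dynamic algorithm has \emph{asymptotic competitive ratio} (a.c.r.) $R$ with \emph{additive term} $\beta$ if it never uses more than $R\cdot\OPT+\beta$ bins. It has \emph{worst-case recourse} $\gamma$ if it pays at most $\gamma c_i$ when item $i$ is inserted or deleted. It has \emph{amortized recourse} $\gamma$ if this bound holds after summing over any prefix of the updates.
\end{Def}

\noindent\textbf{Related Work.}
Limited repacking goes back to Gambosi, Postiglione and Talamo~\cite{GPT} and to Ivkovi\'c and Lloyd~\cite{IL}. For unit costs ($c_i=1$), Balogh, B\'ek\'esi, Galambos and Reinelt~\cite{BBGR} proved that constant recourse forces an a.c.r.\ of at least
\[
\alpha=1-\frac{1}{W_{-1}(-2/e^3)+1}\approx1.3871,
\]
even without deletions. Here $W_{-1}$ is the lower branch of the Lambert function. Gupta, Guruganesh, Kumar and Wajc~\cite{GGKW} extended this bound to amortized recourse in the fully-dynamic model. They obtained a.c.r.\ $\alpha+\eps$ with $O(\eps^{-2})$ amortized or $\tilde O(\eps^{-4})$ worst-case recourse. Independently, Feldkord, Feldotto and Riechers~\cite{FFR} obtained $\alpha+\eps$ with $O(\eps^{-2})$ worst-case recourse, the best bound we are aware of. The two papers were merged in~\cite{merged}.

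For general costs, \cite{GGKW} shows that bounded recourse cannot beat the optimal ratio of online bin packing (no deletions, no repacking), and achieves $1.589$ by simulating the Super Harmonic algorithms. The online ratio lies between $1.54278$~\cite{lower} and $1.57829$~\cite{AH}; a recent preprint reports an upper bound of $1.57822$~\cite{Martin}.

For size costs ($c_i=s_i$), recourse is called the \emph{migration factor}. Following~\cite{EL,JK}, Berndt, Jansen and Klein~\cite{BJK} achieved a.c.r.\ $1+\eps$ with worst-case migration $O(\eps^{-4}\log\eps^{-1})$, or $O(\eps^{-3}\log\eps^{-1})$ without deletions. They also proved a lower bound of $\Omega(\eps^{-1})$. A matching upper bound was known only with amortization~\cite{GGKW}; see~\cite{BDGJK} for extensions to other packing problems.

\subsection{Our Results}

Appendix~\ref{app:table} compares the following theorems with earlier bounds.

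\head{Unit Costs} Our main theorem removes $\eps$ from the ratio, the additive term and the recourse at once.

\begin{thm}[Unit Costs: The Exact Ratio]\label{thm:unit}
There is a fully-dynamic bin packing algorithm that always uses at most $\alpha\cdot\OPT+O(1)$ bins and moves $O(1)$ items per update in the worst case.
\end{thm}

By~\cite{BBGR}, no smaller ratio is possible. The two constants are absolute but large, and we have not tried to reduce them. The theorem counts moves only. The algorithm never needs to know $\OPT$, but it evaluates a transcendental curve, and we do not analyze its bit complexity.

\head{General Costs} Gupta et al.\ conjectured that there is a black-box reduction from the fully-dynamic problem to the online problem, and hence that the two have the same optimal a.c.r. We prove this.

\begin{thm}[Fully Dynamic as Easy as Online]\label{thm:general}
Let $\calA$ be an online algorithm with a.c.r.\ $R$ and additive term $\beta$. For every $\eps>0$ there is a fully-dynamic algorithm with a.c.r.\ $R+(2R+8)\eps$, additive term $\beta+R+1$, and amortized recourse $\eps^{-1}+17$ under general movement costs.
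\end{thm}

The converse is \cite[Theorem 1.2]{GGKW}, quoted above. So the infima of the achievable ratios in the two problems are equal, and \cite{AH} gives a fully-dynamic ratio below $1.5783$. We leave open whether the recourse can be made independent of $\eps$ here too. Amortization, however, cannot be dropped.

\begin{thm}[Amortization is Necessary]\label{thm:wc}
Let $R,\gamma\ge1$ be integers. Suppose an algorithm with worst-case recourse $\gamma$ under general movement costs uses at most $R\cdot\OPT+\beta$ bins on all inputs with at most $n$ items. Then $\beta\ge\Omega\big(\frac{\log n}{R^2\log(4\gamma)}\big)-O(R)$.
\end{thm}

The dependence on $n$ is tight, since \cite{GGKW} maintains $2\cdot\OPT+O(\log n)$ bins with constant worst-case recourse when $n$ is known.

\head{Size Costs} We determine the optimal worst-case migration factor, left open in~\cite{BJK,GGKW}.

\begin{thm}[Size Costs: Optimal Migration]\label{thm:size}
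For every $\eps\in(0,1/2]$ there is a fully-dynamic algorithm with a.c.r.\ $1+\eps$, additive term $O(\eps^{-2}\log\eps^{-1})$ and worst-case migration factor $O(\eps^{-1})$. Each update takes time polynomial in the input size and $\eps^{-1}$.
\end{thm}

\subsection{Techniques and Approaches}

\head{Unit Costs} We keep the layout of~\cite{GGKW,FFR}. Small items lie under a curve derived from the lower bound of~\cite{BBGR}. Big items are combined into groups and placed on top. The remaining items are packed greedily, which is harmless because $4/3<\alpha$. The earlier algorithms lose $\eps$ in fitting the curve, in rounding the gaps and, in~\cite{GGKW}, in forming the groups. We avoid each loss.

First, we assign the largest $O(\OPT)$ small items to the greedy stage, however tiny they are. This frees room for a constant number of the other small items per bin. That is enough slack to stay under the unrounded curve with $O(1)$ moves. Second, we match groups to unrounded gaps, and show that a matching with no augmenting path of length one or three already has ratio $\alpha$. Third, we form groups by local search for $3$-set packing~\cite{HS}. Its error is proportional to the number of groups of size above $3/4$, and the surplus volume of these groups pays for it.

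\head{General Costs} As \cite{GGKW} does for small items, we sort by cost per unit size and keep deleted items as ghosts. We run the online algorithm on the sorted list, so any suffix can be rebuilt without disturbing the rest. A suffix is rebuilt once its updates amount to an $\eps$ fraction of its cost; similar rules are used in dynamic set cover~\cite{AAGPS,BHN}. Integrating over all suffixes turns this bound on cost into a bound on volume.

\head{Size Costs} A bad packing of the large items contains a few bins whose number can be reduced by an $\Omega(\eps)$ fraction. We repack these in the background, in the manner of global rebuilding~\cite{Overmars}. The small items that share bins with large ones are kept in no particular order, so displacing them is cheap.

\medskip
Sections~\ref{sec:unit}, \ref{sec:general} and~\ref{sec:size} treat the three cost models. Proofs not given there appear in Appendices~\ref{app:unit}, \ref{app:general} and~\ref{app:size}.

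\section{Unit Movement Costs}\label{sec:unit}

Items of size at most $1/4$ are \emph{small}, and the others are \emph{big}. We build the packing in layers, each of which ignores the later ones. After an update we compute the new state of every layer, and only then move items. Three of the layers use the following principle.

\begin{obs}[Bounded Repair]\label{obs:repair}
Let $\Phi$ be a function of the current state, initially at most $0$. Suppose every update can be served provisionally with $O(1)$ changes that raise $\Phi$ by at most an integer constant $c$. Suppose also that there is a class of \emph{improving steps}, each making $O(1)$ changes and lowering $\Phi$ by at least $1$, and that one is available whenever $\Phi>0$. Then $\Phi\le0$ can be maintained with $O(1)$ changes per update.
\end{obs}

\begin{proof}
After serving the update, make improving steps until $c$ have been made or none is available.
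\end{proof}

\subsection{The Curve}

Put $a=\alpha-1\approx0.3871$. The definition of $\alpha$ says that $(\alpha/a)e^{-\alpha/a}=2e^{-3}$, or equivalently $2a+a\ln\frac{\alpha}{2a}=1$. Hence the non-increasing function
\[
\varphi(u)=\begin{cases}1&0\le u\le2a,\\ a/u&2a<u\le\alpha,\\ 0&u>\alpha\end{cases}
\]
has integral $1$. It is the continuous form of the LP solution in~\cite{BBGR,GGKW}. For $W>0$ and $b=1,2,\dots$, let
\[
f_b(W)=\int_{b-1}^{b}\varphi(x/W)\,dx .
\]
This is the load of bin $b$ when volume $W$ is spread along the curve. Three properties are immediate.
\begin{itemize}
\item[(C1)] $f_b$ is continuous and non-decreasing, tends to $0$ as $W\to0$, and equals $1$ for large $W$. Moreover $\sum_bf_b(W)=W$.
\item[(C2)] $f_b(W)=0$ for $b>\lceil\alpha W\rceil$.
\item[(C3)] $f_b(W)\le aW/(b-1)$ for $b-1\ge2aW$.
\end{itemize}

\subsection{Dealing with Small Items}

The next lemma fits the curve with a relative error proportional to the largest item. The number of moves does not grow as this error shrinks.

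\begin{lem}[Curve Fitting]\label{lem:sand}
A dynamic set of items of size at most $1/25$ can be kept in bins $1,2,\dots$, with at most $65$ moves per update, so that every bin $b$ has load at most $f_b\big((1+100s)(1+U)\big)$. Here $U$ is the current total size and $s$ is the current largest size.
\end{lem}

From now on, $V$ is the total size of the small items, $W=1+V$, and $M=\lceil\alpha W\rceil$. Bins $1,\dots,M$ are the \emph{curve bins}. All other bins we use come from a separate supply. The $\lceil100W\rceil$ largest small items (all of them, if there are fewer) are \emph{fillers}, with ties broken by arrival time. The other small items are \emph{sand}. Setting the fillers aside cancels the error in Lemma~\ref{lem:sand}.

\begin{cor}\label{cor:sand}
An update changes the sets of fillers and of sand by $O(1)$ items. With $O(1)$ moves per update, the sand can be kept in the curve bins so that bin $b$ holds at most $f_b(W)$ of it.
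\end{cor}

\begin{proof}
An update changes $\lceil100W\rceil$ by at most $25$, which gives the first claim. Suppose there is sand, of total size $U$ and largest size $s$. The fillers then have total size at least $100Ws$, so $U+100Ws\le V$. It follows that $s<1/100$ and
\[
(1+100s)(1+U)\le1+U+100Ws\le W .
\]
Apply Lemma~\ref{lem:sand} to the sand, and use (C1) and (C2).
\end{proof}

\subsection{Dealing with Big Items}

A big item is \emph{huge} if its size exceeds $1/2$, and \emph{medium} otherwise. A \emph{group} is a set of big items that fits in one bin and has one of the following forms.
\begin{itemize}
\item A \emph{light} group is one huge item, or two medium items. Its size exceeds $1/2$.
\item A \emph{heavy} group is a huge item with a medium item, or three medium items. Its size exceeds $3/4$, and $3/4>1/\alpha$.
\end{itemize}

\begin{lem}[Grouping]\label{lem:group}
With $O(1)$ groups created or dissolved per update, one can keep all big items but at most one partitioned into groups. If $h$ of the groups are heavy, then there are at most $\OPT+0.3h$ groups in all.
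\end{lem}

A \emph{placement} puts each group either alone in an \emph{extra} bin or in a curve bin, where it must fit together with the sand. A curve bin takes at most one group, and is \emph{free} if it has none. Heavy groups always go in extra bins. Let $E$ be the number of extra bins. Each of the following steps lowers $E$ by one, and is \emph{available} if the result is again a placement.
\begin{itemize}
\item[(S1)] Move a group from an extra bin to a free curve bin.
\item[(S2)] Move the group in a curve bin $b$ to a free curve bin, and move a group from an extra bin to $b$.
\end{itemize}

The ratio $\alpha$ comes from the following lemma.

\begin{lem}[Local Optimality Suffices]\label{lem:local}
Let the sand be as in Corollary~\ref{cor:sand} and the groups as in Lemma~\ref{lem:group}. If neither (S1) nor (S2) is available, then $M+E\le\alpha\cdot\OPT+6$.
\end{lem}

\begin{proof}
If $E=0$, use $M\le\alpha V+\alpha+1$ and $V\le\OPT$. So assume $E>0$. Define
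\[
x=\max\big(\{2aW\}\cup\{b-1:\ b\text{ is a free curve bin}\}\big),\qquad
\lambda=\frac xW,\qquad g=1-\frac a\lambda .
\]
Then $2a\le\lambda<\alpha$ and $1/2\le g<1/\alpha$. Any group of size at most $g$ is light and fits in a free bin. Indeed, if such a group exists then $g>1/2$, so bin $x+1$ is free, and by (C3) it has room at least $g$. Since (S1) is unavailable, all groups in extra bins have size greater than $g$. Let $\ell$ be the minimum of their sizes and $1/\alpha$, and write
\[
\ell=(1-\theta)g+\theta/\alpha,\qquad0<\theta\le1 .
\]

Call a curve bin $b$ \emph{late} if $b-1>x$. Every late bin holds a group. The number $N$ of late bins satisfies
\begin{equation}\label{eq:late}
\alpha W\le M\le x+1+N .
\end{equation}
We claim that a late bin $b$ with $b-1\ge aW/(1-\ell)$ holds a group of size greater than $g$. Since $b-1<\alpha W=aW/(1-1/\alpha)$, we have $\ell<1/\alpha$. So some extra bin holds a light group of size exactly $\ell$, and by (C3) this group fits with the sand of $b$. If the group in $b$ had size at most $g$, then (S2) would be available. This proves the claim.

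By convexity of $y\mapsto aW/(1-y)$, we have $aW/(1-\ell)\le(1-\theta)x+\theta\alpha W$. By~\eqref{eq:late}, the claim therefore covers all late bins except at most $\theta(\alpha W-x)+1\le\theta N+2$. Thus the groups in late bins have total size at least $(1-\theta)Ng-2$. The groups in extra bins have total size at least
\[
(E-h)\ell+\tfrac34h\ \ge\ (1-\theta)\big(Eg+(\tfrac34-g)h\big)+\theta E/\alpha .
\]
Adding the volume $W-1$ of the small items gives
\[
\OPT+3\ \ge\ (1-\theta)\Big[W+(N+E)g+(\tfrac34-g)h\Big]+\theta\Big[W+E/\alpha\Big].
\]
So one of the two brackets is at most $\OPT+3$. If it is the second, then $M+E\le\alpha(\OPT+3)+1\le\alpha\cdot\OPT+6$.

Suppose it is the first. Lemma~\ref{lem:group} gives $N+E\le\OPT+0.3h$. From $\lambda g=\lambda-a$ we get $\lambda g+(\alpha-\lambda)=1$ and $\lambda(\frac34-g)=a-\lambda/4$. Hence, by~\eqref{eq:late},
\begin{align*}
M+E&\le1+\lambda\big(W+(N+E)g\big)+(\alpha-\lambda)(N+E)\\
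&\le1+\lambda\big(\OPT+3-(\tfrac34-g)h\big)+(\alpha-\lambda)(\OPT+0.3h)\\
&=\alpha\cdot\OPT+1+3\lambda+(0.3-0.7a-0.05\lambda)\,h .
\end{align*}
As $\lambda\ge2a$, the coefficient of $h$ is at most $0.3-0.8a$, which is negative because $a>3/8$. Finally, $1+3\lambda<6$.
\end{proof}

\begin{cor}\label{cor:place}
A placement with $M+E\le\alpha\cdot\OPT+6$ can be maintained with $O(1)$ moves per update.
\end{cor}

\begin{proof}
Update the sand and the groups. Put into a new extra bin each new group, and each group whose bin received sand or stopped being a curve bin. This gives a placement. It raises $\Phi=M+E-\alpha\cdot\OPT-6$ by $O(1)$, since $M$ and $\OPT$ change by at most $1$. By Lemma~\ref{lem:local}, Observation~\ref{obs:repair} applies with the steps (S1) and (S2).
\end{proof}

\subsection{Our Algorithm}

It remains to add the fillers. They may be arbitrarily tiny, but there are so few that we can limit their number in each bin.

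\begin{proof}[Proof of Theorem~\ref{thm:unit}]
Maintain the sand and the groups as in Corollary~\ref{cor:place}. The ungrouped big item, if any, has a bin to itself, which we set aside. Call the curve bins and extra bins \emph{main} bins. Fillers are kept in main bins and in \emph{spare} bins, which hold only fillers and are discarded when empty. No bin may hold more than $2000$ fillers. Let $B$ be the number of main and spare bins, and let $\Phi=B-\alpha\cdot\OPT-2001$.

To serve an update provisionally, put each new filler in a new spare bin. For each bin that received sand or a big item, or stopped being a main bin, move its fillers to a new spare bin. The packing is now feasible. Only $O(1)$ bins are affected, so this takes $O(1)$ moves and raises $\Phi$ by $O(1)$.

Call a main or spare bin \emph{roomy} if it has load at most $3/4$ and fewer than $2000$ fillers. A roomy bin can accept any one filler. If there is a spare bin and there are $2000$ other roomy bins, an improving step empties the spare bin by sending its fillers to distinct roomy bins.

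Suppose no such step is available. If there is no spare bin, then $B=M+E\le\alpha\cdot\OPT+6$. Otherwise at most $2000$ bins are roomy. The number of bins that are not roomy is at most
\[
\frac43\,\OPT+\frac{\lceil100W\rceil}{2000}\ \le\ \Big(\frac43+\frac1{20}\Big)\OPT+1\ \le\ \alpha\cdot\OPT+1 .
\]
In both cases $\Phi\le0$. By Observation~\ref{obs:repair}, $O(1)$ moves per update maintain a packing in at most $\alpha\cdot\OPT+2002$ bins.
\end{proof}

\section{General Movement Costs}\label{sec:general}

\subsection{Matching the Upper Bounds for Online Algorithms}

The \emph{density} of item $i$ is $c_i/s_i$. New items wait in a buffer, which only needs a constant ratio.

\begin{lem}[Buffer]\label{lem:buffer}
Consider a set $I$ that changes by insertions, and by removal of all items of density at most a given threshold. It can be kept in at most $8\vol(I)+1$ bins, at a total movement cost of at most $17$ times the cost of the inserted items.
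\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We keep a list $\Lambda$ sorted by non-increasing density, packed exactly as $\calA$ packs it in that order. A new item goes to the buffer. A deleted item remains in $\Lambda$ or in the buffer as a \emph{ghost}; the other items are \emph{live}. In both cases the update is recorded as \emph{pending}, with the size, cost and density of its item.

For $\rho\ge0$, let $P(\rho)$ be the total cost of the pending updates of density at most $\rho$. Let $C(\rho)$ be the total cost of the live items of density at most $\rho$. While some pending update has a density $\rho$ with $P(\rho)\ge\eps C(\rho)$, we \emph{rebuild} at $\rho$:
\begin{enumerate}
\item Remove all items of density at most $\rho$ from $\Lambda$ and from the buffer.
\item Append the live ones to $\Lambda$ in sorted order, and pack them as $\calA$ does.
\item Clear all pending updates of density at most $\rho$.
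\end{enumerate}
Each rebuild clears an update, so the loop ends.

Since $\calA$ is online, the retained prefix of $\Lambda$ does not move. A rebuild therefore costs at most $C(\rho)\le P(\rho)/\eps$, which we charge to the updates it clears. With Lemma~\ref{lem:buffer}, the amortized recourse is at most $\eps^{-1}+17$.

When the loop ends, no pending update has density $0$, because $P(0)=C(0)=0$. Also $P(\rho)\le\eps C(\rho)$ for all $\rho$, because $P$ jumps only at pending densities and $C$ is non-decreasing. An item of positive density satisfies $s_i=c_i\int_{c_i/s_i}^\infty\rho^{-2}d\rho$. So the total size of the pending updates is
\[
\int_0^\infty\frac{P(\rho)}{\rho^2}\,d\rho\ \le\ \eps\int_0^\infty\frac{C(\rho)}{\rho^2}\,d\rho\ \le\ \eps\cdot\vol(\text{live items})\ \le\ \eps\cdot\OPT .
\]
Every ghost and every item in the buffer has a pending update. Hence $\OPT(\Lambda)\le(1+2\eps)\OPT+1$, and the buffer uses at most $8\eps\cdot\OPT+1$ bins. Since $\calA$ uses at most $R\cdot\OPT(\Lambda)+\beta$ bins, the theorem follows.
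\end{proof}

\subsection{Impossibility of Worst-Case Recourse}

The instance behind Theorem~\ref{thm:wc} has many levels of items, each of the same small volume. From one level to the next, a single item becomes much cheaper, while the whole level becomes much more expensive. Deleting a later level then cannot move any item of an earlier one, and deleting all earlier levels can move only a minority of a later one. A counting argument finds a few levels that are spread over many bins, and the adversary deletes all the others. The details are in Appendix~\ref{app:general}.

\section{Size Movement Costs (Migration Factor)}\label{sec:size}

It suffices to obtain a.c.r.\ $1+O(\eps)$ when $\eps^{-1}\ge6$ is an integer. In this section an item is \emph{large} if its size exceeds $\eps$, and \emph{small} otherwise. Put
\[
J=\lceil\log_2\eps^{-1}\rceil,\qquad d=J/\eps,\qquad k=12d/\eps=O(\eps^{-2}\log\eps^{-1}).
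\]

\begin{lem}[A Few Bins Suffice]\label{lem:plan}
There are a number $\beta_0=O(k)$ and a polynomial-time procedure that takes a packing of a set $L$ of large items in $m$ bins and does one of two things. Either it correctly reports that $m\le(1+6\eps)\OPT(L)+\beta_0$, or it returns a \emph{plan}: at most $k$ of the bins, with a packing of their items in at least $9d$ fewer bins.
\end{lem}

\begin{lem}[Large Items]\label{lem:large}
A dynamic set $L$ of large items can be kept in at most $(1+6\eps)\OPT(L)+\beta_1$ bins, where $\beta_1=O(k)$, with worst-case migration $O(\eps^{-1})$.
\end{lem}

\begin{proof}
Divide time into phases. A phase ends as soon as its updates have total size at least $d$, so this total is less than $d+1$. Deleted items are simply removed. The arrivals of a phase are packed by Next Fit in at most $2(d+1)+1\le3d$ new bins. By the same estimate, $\OPT(L)$ falls by at most $3d$ during a phase. Together these effects raise the \emph{excess} $m-(1+6\eps)\OPT(L)$ by at most $9d$, where $m$ is the number of bins in use.

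At the start of each phase, run Lemma~\ref{lem:plan}. If it returns a plan, carry it out gradually, using new bins and skipping deleted items. At an update of size $s$, move items until their total size reaches $12s/\eps$ or the plan is finished. This moves volume at most $12s/\eps+1\le13s/\eps$. As $k=12d/\eps$, the plan is finished when the phase ends.

A phase with a plan does not increase the excess. A phase without one ends with excess at most $\beta_0+9d$. So the excess is at most $\beta_0+9d$ between phases, and at most $\beta_1=\beta_0+18d+k$ at all times.
\end{proof}

For small items alone, the optimal bound is due to Berndt, Jansen and Klein. Appendix~\ref{app:size} has a short proof based on their idea of sorted buckets of bins.

\begin{lem}[Small Items, after~\cite{BJK}]\label{lem:small}
A dynamic set $I$ of small items can be kept in at most $(1+O(\eps))\vol(I)+1$ bins with worst-case migration $O(\eps^{-1})$.
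\end{lem}

If every small item displaced by Lemma~\ref{lem:large} were passed to Lemma~\ref{lem:small}, the two migration factors would multiply. To avoid this, we reserve a slowly changing number of bins for the large items, and fill them with the largest small items. A displaced small item then finds room in another reserved bin, and an update of size $s$ passes only $O(s)$ volume to Lemma~\ref{lem:small}. This yields Theorem~\ref{thm:size}; see Appendix~\ref{app:size}.

\appendix
\section*{Appendix}

\section{Table of Earlier and New Results}\label{app:table}

Constant factors in the additive term and the recourse are omitted. $R_{\mathrm{on}}$ is the infimum of the a.c.r.\ of online algorithms.

\begin{center}
\begin{tabular}{|l|c|c|c|c|l|}
\hline
Costs&A.C.R.&Additive&Recourse&Worst case&Reference\\ \hline
Unit&$\alpha+\eps$&$\eps^{-2}$&$\eps^{-2}$&no&\cite{GGKW}\\
&$\alpha+\eps$&$\mathrm{poly}(\eps^{-1})$&$\eps^{-2}$&yes&\cite{FFR}\\
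&$\alpha$&$1$&$1$&yes&\textbf{Theorem~\ref{thm:unit}}\\ \hline
General&$1.589$&$1$&$1$&no&\cite{GGKW}\\
&$R_{\mathrm{on}}+\eps$&depends on $\eps$&$\eps^{-1}$&no&\textbf{Theorem~\ref{thm:general}}\\ \hline
Size&$1+\eps$&$\mathrm{poly}(\eps^{-1})$&$\eps^{-4}\log\eps^{-1}$&yes&\cite{BJK}\\
&$1+\eps$&$\eps^{-2}$&$\eps^{-1}$&no&\cite{GGKW}\\
&$1+\eps$&$\eps^{-2}\log\eps^{-1}$&$\eps^{-1}$&yes&\textbf{Theorem~\ref{thm:size}}\\ \hline
\end{tabular}
\end{center}

\section{Omitted Proofs of Section~\ref{sec:unit} (Unit Movement Costs)}\label{app:unit}

\subsection{Fitting the Curve}

Each size class will occupy the layer between two copies of the curve. A change of volume shifts the curve in many bins at once, so we first cut it into cells that change hands one at a time.

Let $1/\sigma$ be a positive integer. A \emph{$\sigma$-cell} of bin $b$ is a pair $(b,k)$ with $k\in\{1,\dots,1/\sigma\}$. It is \emph{complete} at $T$ if $f_b(T)\ge k\sigma$. Number all $\sigma$-cells $1,2,\dots$ in the order in which they become complete as $T$ grows, breaking ties in a fixed way. Properties (C1) and (C2) make this possible.

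\begin{obs}\label{obs:cells}
Let $0<T'\le T$. Take any set of $\sigma$-cells with numbers in $\big(T'/\sigma,\ T/\sigma-\lceil\alpha T\rceil\big]$, and let $n_b$ of them belong to bin $b$. Then $\sigma\max(n_b-1,0)\le f_b(T)-f_b(T')$, and $n_b=0$ for $b>\lceil\alpha T\rceil$.
\end{obs}

\begin{proof}
The cells complete at $T$ form an initial segment of length $\sum_b\lfloor f_b(T)/\sigma\rfloor$. By (C1) and (C2), this length lies between $T/\sigma-\lceil\alpha T\rceil$ and $T/\sigma$. The same holds for $T'$. So every chosen cell $(b,k)$ is complete at $T$ but not at $T'$, that is, $f_b(T')<k\sigma\le f_b(T)$. Both claims follow.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sand}]
For $j\ge0$ let $\sigma_j=4^{-j}/25$. \emph{Class $j$} consists of the items with size in $(\sigma_j/4,\sigma_j]$. Let $V_j$ be its current volume, and define
\[
Z_j=1+\sum_{i\ge j}V_i,\qquad T_j=(1+4^{-j})Z_j,\qquad
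P_j=\frac{T_{j+1}}{\sigma_j},\qquad Q_j=\frac{T_j}{\sigma_j}-4Z_j .
\]
We have $\lceil\alpha T_j\rceil\le2\alpha Z_j+1\le4Z_j$. Also
\[
T_j-T_{j+1}=V_j+4^{-j}(Z_j-Z_{j+1}/4)\ge V_j+18\sigma_jZ_j,
\]
and therefore
\begin{equation}\label{eq:width}
Q_j-P_j\ge V_j/\sigma_j+14Z_j .
\end{equation}
An update of size $y$ in a class $i\ge j$ changes each of $P_j$ and $Q_j$ by at most $2y/\sigma_j$. Updates in classes $i<j$ change neither.

\head{The algorithm} Class $j$ owns a \emph{window} of $\sigma_j$-cells. If $n_b$ of these belong to bin $b$, the \emph{quota} of the class in that bin is $\sigma_j\max(n_b-1,0)$. We keep the volume of each class in each bin within its quota.

To \emph{refresh} class $j$, reset its window to the cells with numbers in $(P_j+2,\,Q_j-2]$, using the current values. From each bin whose quota is exceeded, evict items of the class until it is respected. Then put each evicted item, and the new item if it is in this class, into a bin with unused quota at least $\sigma_j$.

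All windows are set in this way at the start. Consider the $r$-th update in class $i$, and write $r$ as $2^{e-1}$ times an odd number, with $e\ge1$. If the update is a deletion, remove the item. In either case refresh class $i$, and also class $i-e$ if $e\le i$.

\head{Windows stay accurate} For $e\ge1$, one in every $2^e$ consecutive updates in class $j+e$ refreshes class $j$. Every update in class $j$ does so too. Hence the updates in classes $i\ge j$ since the window of class $j$ was last set have total size at most
\[
\sum_{e\ge1}2^e\cdot4^{-e}\sigma_j=\sigma_j .
\]
So $P_j$ and $Q_j$ have changed by at most $2$, and after every update the window lies in $(P_j,Q_j]$. By Observation~\ref{obs:cells}, the window meets at most $4Z_j$ bins, and the quota in bin $b$ is at most $f_b(T_j)-f_b(T_{j+1})$.

\head{There is always room} By~\eqref{eq:width} and $Z_j\ge1$, a newly set window has at least $Q_j-P_j-5\ge V_j/\sigma_j+9Z_j$ cells. Its quotas therefore sum to at least $V_j+5\sigma_jZ_j$. They are spread over at most $4Z_j$ bins, so some bin has unused quota at least $\sigma_j$ whenever an item is to be placed.

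\head{Recourse} From one setting of the window to the next, including the update that triggers the latter, $P_j$ and $Q_j$ change by at most $4$. So a refresh removes at most $8$ cells from the window. Each lowers one quota by at most $\sigma_j$, and causes at most $4$ evictions. An update triggers at most two refreshes, so it moves at most $2\cdot32+1=65$ items.

\head{Loads} Let $j$ be the class of the largest item. Then $Z_j=1+U$ and $4^{-j}=25\sigma_j<100s$. The load of bin $b$ is at most
\[
\sum_{i\ge j}\big(f_b(T_i)-f_b(T_{i+1})\big)\le f_b(T_j)\le f_b\big((1+100s)(1+U)\big).\qedhere
\]
\end{proof}

\subsection{Forming the Groups}

We use a theorem of Hurkens and Schrijver~\cite{HS}: for every $\eta>0$ there is an integer $p$ with the following property. Let $\mathcal F$ be a family of sets of at most three elements, and let $\mathcal P$ be a subfamily of disjoint sets. Suppose that $\mathcal P$ cannot be enlarged by exchanging at most $p$ of its sets for a larger number of sets of $\mathcal F$, keeping it disjoint. Then $|\mathcal P|$ is at least $2/3-\eta$ times the maximum size of a disjoint subfamily. We fix $p$ for $2/3-\eta=5/8$.

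\begin{proof}[Proof of Lemma~\ref{lem:group}]
Let $h^*$ be the maximum number of disjoint heavy groups that can be formed from the current items. We maintain $h$ disjoint heavy groups, dissolving a group when one of its items is deleted. An update raises $\Phi=\frac58h^*-h$ by at most $1$. If $\Phi>0$, the theorem above gives an exchange of $O(1)$ groups that increases $h$. By Observation~\ref{obs:repair}, we can keep $h^*\le1.6h$.

Each remaining huge item is a light group. The remaining medium items are paired arbitrarily, with at most one left over. Existing pairs are kept as long as both items remain in this pool, so an update changes $O(1)$ light groups.

Give weight $1$ to huge items and $1/2$ to medium items, and let $w$ be the total weight. Light groups weigh $1$ and heavy groups weigh $3/2$, so we have at most $w-h/2$ groups. In any bin of an optimal packing, the big items either form a heavy group or weigh at most $1$. Hence $w\le\OPT+h^*/2$. The number of groups is thus at most $\OPT+(h^*-h)/2\le\OPT+0.3h$.
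\end{proof}

\section{Omitted Proofs of Section~\ref{sec:general} (General Movement Costs)}\label{app:general}

\begin{proof}[Proof of Lemma~\ref{lem:buffer}]
An item larger than $1/8$ gets its own bin and never moves. The other items are sorted by non-increasing density and cut into consecutive runs, one per bin. A new item joins an existing run so as to preserve the order, or starts the first run. Let $p_i$ be the total size of the items that precede $i$ in its bin.

If a bin overflows, its items with $p_i<1/2$ stay. Their volume lies in $[1/2,5/8)$, so the others have volume more than $3/8$. Cut these greedily into runs of volume in $[1/8,1/4)$, attach any remainder of volume below $1/8$ to the last run, and move each run to a new bin. The new bins have load less than $3/8$. A removal deletes a suffix of the order. So every run except the last always has volume at least $1/8$, which gives the bound on the number of bins.

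For the cost, use the potential $\Psi=\sum_i8c_i\max(p_i-3/8,\,0)$. A removal does not increase $\Psi$. An item moved in an overflow contributes at least $c_i$ before the move and $0$ after it, so $\Psi$ pays for overflows. When item $j$ is inserted, its own term is at most $8c_j$. The items behind it in its bin have total cost at most $c_j/s_j$, and their positions grow by $s_j$, which adds at most $8c_j$. Including its placement, the amortized cost of $j$ is at most $17c_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wc}]
Let $x\ge1$ be an integer, and put $L=200R^2x$ and $\Gamma=4\gamma$. For $i=1,\dots,L$, \emph{level $i$} consists of $\Gamma^{2i}$ equal items, each of cost $\Gamma^{-i}$, with total size $1/(4R)$. There are at most $2\Gamma^{2L}$ items. We show that this input forces $\beta\ge x/2-R$. The theorem follows by taking the largest $x$ with $2\Gamma^{2L}\le n$.

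Assume $\beta<x/2-R$, and insert all items. Then $\OPT=L/(4R)$, so the packing lies within some set of $L$ bins. Say that a set $X$ of $x$ of these bins \emph{captures} a level if it contains at least half of that level's items. By volume, $X$ captures at most $8Rx$ levels. Choose a set $S$ of $2x$ levels uniformly at random. The probability that some $X$ captures all of $S$ is at most
\[
\binom Lx\Big(\frac{8Rx}{L}\Big)^{2x}\le\Big(\frac{64eR^2x}{L}\Big)^x<1 .
\]
Fix an $S$ for which this does not happen, and delete all other levels.

Consider a level $i\in S$. A deletion from a later level has budget at most $\gamma\Gamma^{-i-1}$, so it moves no item of level $i$. The deletions from earlier levels have total budget at most $\gamma\sum_{j<i}\Gamma^j<\Gamma^i/2$, while level $i$ has total cost $\Gamma^i$. So more than half of the items of level $i$ stay where they were.

If the final packing used at most $x$ bins, some $X$ would therefore have captured all of $S$. Hence
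\[
x<R\Big\lceil\frac{2x}{4R}\Big\rceil+\beta\le\frac x2+R+\beta,
\]
a contradiction.
\end{proof}

\section{Omitted Proofs of Section~\ref{sec:size} (Size Movement Costs)}\label{app:size}

We use the algorithm of Karmarkar and Karp~\cite{KK}. It packs any instance $I$ in $(1+\eps)\OPT(I)+O(\eps^{-2})$ bins, in time polynomial in the input size and $\eps^{-1}$.

\begin{proof}[Proof of Lemma~\ref{lem:plan}]
We apply linear grouping~\cite{FL} in each size range $(2^{-j-1},2^{-j}]$, for $0\le j<J$. Suppose the range has $n_j$ items, of total size $V_j$. Sort them in decreasing order and cut them into at most $\eps^{-1}$ \emph{types} of $\lceil\eps n_j\rceil$ items each, the last possibly smaller. Round each item up to the largest size of its type. There are at most $d$ types in all.

After rounding, every type but the first in its range fits in the places that the preceding type has in an optimal packing. The first type needs at most $\lceil\eps n_j2^{-j}\rceil\le2\eps V_j+1$ bins. So the rounded instance has optimum at most $(1+2\eps)\OPT(L)+J$, and we can pack it in $m'\le(1+4\eps)\OPT(L)+O(k)$ bins. If $m<k$ or $m'>(1-\eps)m$, then $m\le(1+6\eps)\OPT(L)+O(k)$, and we report this.

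Otherwise, describe each of the $m$ given bins $B$ by the vector $v_B$ that counts its items of each type. Let $v=\sum_Bv_B$ and $\theta=k/m$. The polytope
\[
\Big\{z\in[0,1]^m:\ \sum_Bz_Bv_B=\theta v,\ \ \sum_Bz_B=\theta m\Big\}
\]
contains $(\theta,\dots,\theta)$. A vertex of it has at most $d+1$ fractional coordinates. Select the bins with $z_B=1$ at such a vertex. There are between $k-d-1$ and $k$ of them, and their vectors sum to at most $\theta v$.

Do the same for the packing in $m'$ bins, with the same $\theta$, but take the bins with positive coordinate. There are at most $\theta m'+d+1\le(1-\eps)k+d+1$ of them, and their vectors sum to at least $\theta v$. They therefore have a place for every item of the selected bins. The number of bins saved is at least $\eps k-2d-2\ge9d$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Let $q=\eps^{-1}$ and $w=1-\eps$. Sort the items by non-increasing size and cut the list into \emph{buckets}. Lay the items of each bucket end to end on a line, starting at a point $-o$, where $o\ge0$ is less than the size of the first item. An item goes in the $r$-th bin of its bucket if its right endpoint lies in $((r-1)w,rw]$. Loads are then at most $w+\eps=1$. We keep at most $3q$ bins in every bucket, and at least $q$ in all but the last. A bucket with $r$ bins has volume at least $(r-1)w$, which gives the bound on the number of bins.

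An update of size $s$ shifts the later items of its bucket by at most $s$. (If the first item is deleted, we reset $o$ to $0$.) These items have size at most $s$, so at most $2s$ volume crosses each bin boundary. The cost is $O(qs)$.

Suppose a deletion leaves a bucket other than the last with $q-1$ bins. The bucket then ends in $((q-1)w-s,\,(q-1)w]$. Append the bins of the next bucket. Its items have size at most $s$, so they now start in the same interval. Shifting them by at most $s$ joins the two buckets, again at cost $O(qs)$. The result has at most $4q$ bins, and at least $2q-2\ge q$ unless it is last.

Finally, a bucket with more than $3q$ bins is cut after its $q$-th bin. This moves nothing, and the second part inherits a valid offset $o$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
Run Lemma~\ref{lem:large} on the set $L$ of large items, and let $m$ be the number of bins it currently uses.

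\head{Smoothing the number of bins} For the analysis, define
\[
\nu=\min_{S\subseteq L}\big(\OPT(S)+2\vol(L\setminus S)\big).
\]
Then $\OPT(L)-1\le\nu\le\OPT(L)$, and a large update of size $s$ changes $\nu$ by at most $2s$. So $m$ lies in the interval $\mathcal J=[\nu,\,(1+6\eps)\nu+\beta_1+2]$, whose endpoints move by at most $4s$.

The algorithm keeps a number $\mu$, initially $0$. After a large update of size $s$, it replaces $\mu$ by the point of $[\mu-4s,\mu+4s]$ nearest to $m$. By induction $\mu\in\mathcal J$: the interval $[\mu-4s,\mu+4s]$ contains a point of the new $\mathcal J$, and the new $\mu$ lies between that point and $m$. Put $\rho=(1+6\eps)\mu+\beta_1+2$. Then
\[
m\le\rho\le(1+O(\eps))\OPT+O(k).
\]
A large update of size $s$ changes $\rho$ by at most $8s$, and a small update leaves it unchanged.

\head{The packing} We keep $\lceil\rho\rceil$ \emph{reserved} bins, which include all bins with large items. Let $K=\max\big(0,(1-\eps)\rho-\vol(L)\big)$. Sort the small items by non-increasing size, breaking ties by arrival time. The longest prefix of volume at most $K$ is \emph{inside}, and the rest is \emph{outside}. Outside items are packed separately by Lemma~\ref{lem:small}. Inside items may lie in any reserved bin. Whenever one must be placed, the reserved bins have average load at most $1-\eps$, so it fits in one of them.

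If no item is outside, we use at most $\lceil\rho\rceil$ bins. Otherwise the reserved bins hold volume more than $(1-\eps)\rho-\eps$, and we use at most $(1+O(\eps))\vol(\text{all items})+O(1)$ bins. In both cases this is at most $(1+O(\eps))\OPT+O(k)$.

\head{Migration} Consider an update of size $s$. If it is small, $K$ is unchanged. Other items that change sides come after the updated item in the order, so each has size at most $s$, and their total size is at most $2s$. If it is large, $K$ changes by at most $9s$, and the volume that changes sides is at most $9s+\eps\le10s$. In both cases Lemma~\ref{lem:small} receives updates of total size $O(s)$, and moves volume $O(s/\eps)$. Placing the new inside items costs $O(s)$.

A large update has two further effects. First, at most $8$ reserved bins without large items are released, displacing volume at most $8\le8s/\eps$. Second, Lemma~\ref{lem:large} moves large items of volume $O(s/\eps)$, taking its new bins from the reserved bins with no other large items. A bin that receives large volume $y>\eps$ becomes feasible after evicting inside items of volume at most $y+\eps\le2y$. Each displaced inside item is moved once, to a reserved bin with room. The total volume moved is $O(s/\eps)$.

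Apart from Lemma~\ref{lem:plan}, the algorithm uses only sorting and greedy placement, so it runs in polynomial time.
\end{proof}

\end{document}
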